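\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\oo}{\mathbf{o}}

\begin{document}
\title{Plane forests, exploration paths, and the ballistic phase\\ of the self-attractive polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We code a path on $\Z$ by a forest, and show that a spine can be threaded through a forest without changing the local times. It follows that a one-dimensional polymer with any summable superstable pair potential is ballistic, and that it obeys a central limit theorem if the range is finite. This settles the case left open by van der Hofstad and Klenke for the self-attractive polymer. We also find the exact rate at which its speed vanishes at the collapse transition.
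\end{abstract}

\noindent{\bf Keywords:} Random polymer, Galton--Watson forest, Exploration process, Ray--Knight theorem, Collapse transition.

\noindent{\bf AMS classification:} 60K35; 60J80; 60F05; 82D60.

\section*{Introduction}
A nearest-neighbour path explores a forest, and its local times are given by the sizes of the generations. This goes back to Harris \cite{Ha} and Knight \cite{Kn}. Ba, Pardoux and Sow \cite{BPS} develop the correspondence for binary trees in continuous time, and obtain a Ray--Knight theorem by identifying local time with population size and cutting the trees at a level. Here we use the discrete form of the same correspondence for another purpose, namely to compare paths which have the same local times and distant endpoints.

Our motivation is the self-attractive polymer. An $n$-step path $S$ on $\Z$ is penalized by $e^{-2\beta}$ for each pair of monomers at the same site, and rewarded by $e^{\gamma}$ for each pair at adjacent sites. For $\gamma=0$, Greven and den Hollander \cite{GH} proved that $|S_n|/n$ converges to a positive speed, and K\"onig \cite{Ko} proved a central limit theorem. Van der Hofstad and Klenke \cite{HK} showed that the polymer stays in a bounded region if $\gamma>\beta$, and that the number of visited sites is of order $n$ if $\gamma<\beta$. They obtained the speed and the central limit theorem for $\gamma\le\beta-\frac12\log2$, and left open the case $\beta-\frac12\log 2<\gamma\le\beta$. The line $\gamma=\beta$, where the size is of order $\sqrt n(\log n)^{-1/4}$, was treated by van der Hofstad, Klenke and K\"onig \cite{HKK}. To our knowledge the remaining strip has stayed open. It contains all pairs $0<\gamma<\beta$ with $\beta\le\frac12\log2$.

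We prove the central limit theorem, with a positive speed, for all $0<\gamma<\beta$, which completes the phase diagram in dimension one. We also show that the speed is equivalent to $2\sqrt{\eps/\log(1/\eps)}$ as $\eps=\beta-\gamma$ decreases to $0$. The first result is a special case of a theorem on all superlinear interactions of finite range. Ballistic behaviour holds even for every summable superstable pair potential, whatever its sign and range.

The difficulty is that a polymer which visits many sites may be folded like a hairpin. A repulsive polymer gains energy by unfolding, but an attractive one may lose energy. We do not unfold. Between $0$ and $S_n$ the forest carries a spine, and elsewhere it does not. We observe that a spine can be added to a forest in two ways which preserve the local times, and that at least one of them loses no entropy, up to a boundary factor. For interactions which act on single sites, comparisons between the two kinds of forests are known: see Caravenna, den Hollander, P\'etr\'elis and Poisat \cite{CHPP}, and Liu \cite{Liu} in continuous time. Ours is made for each local time profile separately, so it does not depend on the interaction. The other tools are classical: insertion of patterns as in Kesten \cite{Ke}, decomposition into irreducible pieces as in Ioffe and Velenik \cite{IV}, and the method of the moving pole of Bender \cite{Be}.

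Section 1 defines the polymers and their forests. Section 2 contains the comparison of forests and the proof of ballistic behaviour. The central limit theorem is proved in Section 3. Section 4 applies it to the self-attractive polymer and studies the approach to collapse.

\section{Preliminaries}
We write $\N=\{0,1,\dots\}$. A path is a sequence $S=(S_0,\dots,S_n)$ with $S_0=0$ and $|S_{i+1}-S_i|=1$. Its local times are $\ell_x=\#\{0\le i\le n: S_i=x\}$. Given an energy $H$, the polymer measure on paths with $n$ steps is
\[ \Q_n(S)=Z_n^{-1}e^{-H(\ell)},\qquad Z_n=\sum_S e^{-H(\ell)}. \]
We consider two classes of energies.
\begin{itemize}
\item[(P)] $H(\ell)=\sum_{x,x'}V(x-x')\ell_x\ell_{x'}$, where $V$ is even, $\|V\|=\sum_x|V(x)|<\infty$, and there is $\kappa>0$ such that $H(\ell)\ge\kappa\sum_x\ell_x^2$ for all finitely supported $\ell\in\N^\Z$.
\item[(F)] $H(\ell)=\sum_xU(\ell_x,\dots,\ell_{x+R-1})$, where $R\ge2$, $U:\N^R\to\mathbb R$, $U(0)=0$, and $U(k)/|k|\to\infty$ as $|k|=k_0+\dots+k_{R-1}\to\infty$.
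\end{itemize}
The inequality in (P) is a form of Ruelle's superstability \cite{Ru}. It holds for instance if the Fourier transform of $V$ is positive. If $V$ satisfies (P) and vanishes outside $[-D,D]$, then (F) holds too. Indeed, for $R>2D$ we may take
\[ U(k)=\sum_{i,j=0}^{R-1}\frac{V(i-j)}{R-|i-j|}k_ik_j\ \ge\ \Big(\frac\kappa R-\frac{2D\|V\|}{R^2}\Big)\sum_ik_i^2, \]
and the coefficient is positive for large $R$.

The \emph{overhang} of a path is $O_n=\max S-\min S-|S_n|$. The reversed path $(S_{n-i}-S_n)_i$ has the same energy and overhang as $S$, and ends at $-S_n$. So it is enough to study paths with $S_n\ge0$.

We call $\{x-1,x\}$ the edge $x$. If a path ends at $y\ge0$ and crosses the edge $x$ exactly $e_x$ times, we call $(y,e)$ its \emph{profile}. Then $e_x$ is odd if and only if $1\le x\le y$, and $e_x>0$ if and only if $a<x\le b$, where $a=\min S\le 0$ and $b=\max S\ge y$. Any pair $(y,e)$ with these properties is called a profile. It determines $n=\sum_xe_x$ and
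\begin{equation}\label{ell}
\ell_x=\tfrac12\big(e_x+e_{x+1}+\1_{\{x=0\}}+\1_{\{x=y\}}\big).
\end{equation}

The forest is obtained as follows. A step from $x-1$ to $x>0$ is an individual of generation $x$. Its children are the steps from $x$ to $x+1$ made before the path next returns to $x-1$. The negative half-line is treated symmetrically. Beyond $y$, and below $0$, the exploration of each individual is completed, and an edge with $e_x=2m_x$ carries $m_x$ individuals. For $1\le x\le y$ we have $e_x=2u_x+1$. There are then $u_x$ ordinary individuals, and one whose exploration is never completed. The latter individuals form a line of descent, the \emph{spine}.

Below, $C$ and $c$ are positive constants which may change from line to line.

\section{Comparison of forests}
\subsection{A discrete Ray--Knight formula}
The next lemma counts the forests with given generation sizes. It is a form of Knight's theorem \cite{Kn}, and we recall its proof.

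\begin{lem}\label{count}
The number of paths with profile $(y,e)$ is $\prod_{x=a}^b\nu_x$, where
\[ \nu_x=\binom{\ell_x-1}{\lfloor e_x/2\rfloor}\ \text{ if } x\le y,\qquad \nu_x=\binom{\ell_x-1}{e_{x+1}/2}\ \text{ if } x>y. \]
In particular $1\le\nu_x\le2^{\ell_x}$.
\end{lem}
\begin{proof}
At each $x\in[a,b]$, list the directions of the successive departures from $x$. The list has $\lfloor e_x/2\rfloor$ left steps and $\lceil e_{x+1}/2\rceil$ right steps. If $x\ne y$ it has length $\ell_x$ and its last entry points towards $y$. If $x=y$ it has length $\ell_y-1$. There are $\nu_x$ such lists, and the lists determine the path.

Conversely, choose such lists and follow them from $0$ as long as possible. The number of listed steps out of $x$, minus the number of listed steps into $x$, equals $\1_{\{x=0\}}-\1_{\{x=y\}}$. Hence the path can only stop at $y$. By the same balance, once the path has stopped, every site with an exhausted list has received all the steps leading to it. These include the last entry of each neighbour in $[a,b]$ which is further from $y$. By induction on $|x-y|$, all lists are exhausted.
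\end{proof}

The total weight of the paths with profile $(y,e)$ is therefore
\[ W(y,e)=e^{-H(\ell)}\prod_{x=a}^b\nu_x. \]
By \eqref{ell} and Lemma \ref{count}, we have
\begin{equation}\label{three}
\begin{aligned}
\ell_x&=m_x+m_{x+1}, &\nu_x&=\tbinom{\ell_x-1}{m_x} &&\text{for } a<x<0,\\
\ell_x&=u_x+u_{x+1}+1,\quad &\nu_x&=\tbinom{\ell_x-1}{u_x} &&\text{for } 0<x<y,\\
\ell_x&=m_x+m_{x+1}, &\nu_x&=\tbinom{\ell_x-1}{m_{x+1}}\quad &&\text{for } y<x<b.
\end{aligned}
\end{equation}

\subsection{Basic theorem}
To give a spine to a forest, we create a new individual in every second generation, and we promote an existing individual in the other generations. There are two ways to alternate.

\begin{thm}\label{spine}
Let $m_1,\dots,m_{q+1}$ be positive integers, and $\ell_j=m_j+m_{j+1}$ for $1\le j\le q$. Define
\[ u_j^+=m_j-\1_{\{j\text{ even}\}},\qquad u_j^-=m_j-\1_{\{j\text{ odd}\}}. \]
Then $u^\pm_j+u^\pm_{j+1}+1=\ell_j$, and neither $u^+$ nor $u^-$ has two consecutive zeros. Moreover
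\[ \max\bigg\{\prod_{j=1}^q\binom{\ell_j-1}{m_j},\ \prod_{j=1}^q\binom{\ell_j-1}{m_{j+1}}\bigg\}\le\frac{\sqrt{m_1m_{q+1}}}2\ \sum_{\pm}\prod_{j=1}^q\binom{\ell_j-1}{u_j^\pm}. \]
\end{thm}
\begin{proof}
The first two assertions are immediate. Let $A$ and $B$ be the two products on the left, and $A^+$, $A^-$ those on the right. For each $j$ we have $\{u_j^+,u_j^-\}=\{m_j,m_j-1\}$, and
\[ \binom{\ell_j-1}{m_j-1}=\binom{\ell_j-1}{m_{j+1}}=\frac{m_j}{m_{j+1}}\binom{\ell_j-1}{m_j}. \]
Hence $A^+A^-=AB$ and $B/A=m_1/m_{q+1}$. It follows that $\max\{A,B\}\le\sqrt{m_1m_{q+1}}\sqrt{A^+A^-}$, and we conclude with $2\sqrt{A^+A^-}\le A^++A^-$.
\end{proof}

So a forest without a spine is dominated by forests with a spine. The latter are of a special kind, since none of their sites is visited exactly once. This restriction will provide an exponential gain.

\subsection{Ballistic behaviour}
\begin{thm}\label{ballistic}
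Assume (P). There is $v>0$ with the following property. For every $\delta>0$ there is $c>0$ such that, for all large $n$,
\[ \Q_n(|S_n|\le vn)+\Q_n(O_n\ge\delta n)\le e^{-cn}. \]
\end{thm}
\begin{proof}
The straight path gives $Z_n\ge e^{-\|V\|(n+1)}$. By superstability there is $B$ such that
\begin{equation}\label{L2}
\Q_n\Big(\sum_x\ell_x^2>Bn\Big)\le2^ne^{\|V\|(n+1)-\kappa Bn}\le e^{-n}.
\end{equation}
If $\sum_x\ell_x^2\le Bn$, then $\max_x\ell_x\le\sqrt{Bn}$, and at least $n/B$ sites are visited, by the Cauchy--Schwarz inequality. The bound on $|S_n|$, with $v=1/(3B)$, thus follows from the bound on $O_n$ with $\delta=1/(3B)$.

Let $k=\lfloor\delta n/4\rfloor$, and let $\mathcal B$ be the set of $n$-step profiles with $b\ge y+2k$ and $\sum_x\ell_x^2\le Bn$. By \eqref{L2}, time reversal and reflection, it suffices to show that $\sum_{\mathcal B}W\le e^{-cn}Z_n$. We put $\phi_x=\sum_{x'}|V(x-x')|\ell_{x'}$, so that for any finitely supported $d$,
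\begin{equation}\label{dH}
|H(\ell+d)-H(\ell)|\le2\sum_x|d_x|\phi_x+\|V\|\sum_xd_x^2.
\end{equation}

\smallskip\noindent{\bf Step 1}: extending the spine. Let $(y,e)\in\mathcal B$. Apply Theorem \ref{spine} to $m_j=e_{y+j}/2$, $1\le j\le2k$. Define $e^\pm_{y+j}=2u_j^\pm+1$ for these $j$, and $e^\pm=e$ elsewhere. Then $(y+2k,e^\pm)$ are $n$-step profiles. By \eqref{ell}, the local times of $e^+$ are those of $e$. The local times of $e^-$ differ from them by $-1$ at $y$ and by $+1$ at $y+2k$. By \eqref{dH}, the energy changes by at most $C\sqrt n$.

The factors $\nu_x$ outside $[y,y+2k]$ are unchanged. The old factors at $y$ and $y+2k$ are at most $2^{\sqrt{Bn}}$, and the new ones are at least $1$. Theorem \ref{spine} and \eqref{three} handle the factors in between. We obtain
\[ W(y,e)\le e^{C\sqrt n}\big(W(y+2k,e^+)+W(y+2k,e^-)\big). \]
Let $\mathcal A$ be the set of $n$-step profiles $(y,e)$ with $y\ge2k$ such that no two consecutive terms of $e_{y-2k+1},\dots,e_y$ are both equal to $1$. Each of our two maps is an injection of $\mathcal B$ into $\mathcal A$. Therefore
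\begin{equation}\label{BA}
\sum_{\mathcal B}W\le2e^{C\sqrt n}\sum_{\mathcal A}W.
\end{equation}

\smallskip\noindent{\bf Step 2}: inserting patterns. Let $(y,e)\in\mathcal A$. Starting from the edge $y-2k+1$, form $t=\lfloor2k/3\rfloor$ consecutive disjoint triples of edges. Each triple touches four sites, and each site touches at most two triples. Call a triple good if $\ell_x+\phi_x\le K$ at its four sites. Since $\sum_x(\ell_x+\phi_x)=(1+\|V\|)(n+1)$, we can choose an integer $K=K(\delta,V)$ so that at least $t/2$ triples are good when $n$ is large.

For a set $J$ of good triples, define $e^J$ by the replacement
\[ (e_x,e_{x+1},e_{x+2})\longmapsto(1,\ 1,\ e_x+e_{x+1}+e_{x+2}-2) \]
in each triple of $J$. Then $(y,e^J)$ is an $n$-step profile. The old entries in a good triple are at most $2K$. So the local times change at no more than $4|J|$ sites, and by at most $4K$ at each. At these sites $\phi_x\le K$, the old $\nu_x$ is at most $2^K$, and the new one is at least $1$. With \eqref{dH} this gives $W(y,e^J)\ge e^{-C|J|}W(y,e)$.

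The set $J$ can be read from $(y,e^J)$, as the set of triples which begin with $(1,1)$. There are then at most $(2K)^{3|J|}$ possibilities for $e$. With $\zeta=e^{-C}(2K)^{-3}$, we deduce
\[ (1+\zeta)^{t/2}\sum_{\mathcal A}W\le\sum_{(y,e)\in\mathcal A}\sum_J(2K)^{-3|J|}W(y,e^J)\le Z_n. \]
As $t$ grows linearly in $n$, this and \eqref{BA} finish the proof.
\end{proof}

\section{Weak convergence}
In this section $H$ satisfies (F).

\subsection{The transfer matrix}
For $z>0$ and a profile $(y,e)$, set
\[ \omega_x=z^{\ell_x}\nu_x\exp\big(-U(\ell_x,\dots,\ell_{x+R-1})\big), \]
with $\nu_x=1$ outside $[a,b]$. Then $\omega_x=1$ unless $a-R<x\le b$, and $\prod_x\omega_x=z^{n+1}W(y,e)$. We call $\omega_x$ the \emph{window} $x$, and say that it uses the edges $x,\dots,x+R$. Since $\nu_x\le2^{\ell_x}$ and $U$ is superlinear, we have, uniformly for bounded $z$,
\begin{equation}\label{decay}
\omega_x\le C\exp\big(-2(e_x+\dots+e_{x+R})\big).
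\end{equation}

Along the spine, the windows are the entries of a matrix indexed by $\N^R$. For $\uu=(u_0,\dots,u_{R-1})$ and $\vv=(u_1,\dots,u_R)$, put $k_i=u_i+u_{i+1}+1$ and
\begin{equation}\label{T}
T_z(\uu,\vv)=z^{k_0}\binom{k_0-1}{u_0}e^{-U(k_0,\dots,k_{R-1})}.
\end{equation}
All other entries are $0$. The matrix is irreducible, since all entries of $T_z^R$ are positive. Let $\oo=(0,\dots,0)$, and let $\tilde T_z$ be obtained from $T_z$ by setting the row and the column of $\oo$ to zero.

By \eqref{decay}, the entries of these matrices are summable. So they are compact operators on $\ell^2(\N^R)$, and they depend continuously on $z$ in norm. Let $\rho(z)$ and $\tilde\rho(z)$ be their spectral radii. Note that $\rho(z)\ge T_z(\oo,\oo)>0$. For $A=T_z$ or $\tilde T_z$, let $s_k(A)$ be the sum of the entries of $A^k$ if $k\ge1$, and $s_0(A)=1$. The vectors of row sums and of column sums of $A$ are in $\ell^2$, so
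\begin{equation}\label{sums}
\|A^k\|\le s_k(A)\le C\|A^{k-2}\|,\qquad k\ge2.
\end{equation}
Finally, let
\[ f_k(z)=\sum_{\uu_1,\dots,\uu_{k-1}\ne\oo}T_z(\oo,\uu_1)\cdots T_z(\uu_{k-1},\oo),\qquad M(z,w)=\sum_{k\ge1}f_k(z)w^k. \]

We use the Krein--Rutman theorem \cite{KR} in the following form. A compact operator on $\ell^2$ with nonnegative entries and positive spectral radius has a nonzero nonnegative eigenvector whose eigenvalue is the spectral radius.

\begin{lem}\label{gap}
For all $z>0$ we have $\tilde\rho(z)<\rho(z)$ and $M(z,1/\rho(z))=1$. The function $\log\rho$ is convex and strictly increasing in $\log z$, and there is a unique $z_c>0$ with $\rho(z_c)=1$.
\end{lem}
\begin{proof}
Let $h$ and $h^*$ be nonnegative eigenvectors of $T_z$ and of its transpose, for the eigenvalue $\rho$. They are positive by irreducibility. If $\tilde\rho>0$, let $\tilde h$ be a nonnegative eigenvector of $\tilde T_z$ for $\tilde\rho$. Since $\tilde h(\oo)=0$, irreducibility prevents $\tilde h$ from being an eigenvector of $T_z$. So the nonnegative vector $T_z\tilde h-\tilde T_z\tilde h$ is not zero. Its scalar product with $h^*$ is $(\rho-\tilde\rho)\langle h^*,\tilde h\rangle$, whence $\tilde\rho<\rho$.

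Iterating $h=\rho^{-1}T_zh$ from $\oo$, and stopping at the first return to $\oo$, gives
\[ h(\oo)=\sum_{k=1}^Nf_k(z)\rho^{-k}h(\oo)+O\big(\rho^{-N}\|\tilde T_z^{N-1}\|\big). \]
The remainder tends to $0$, so $M(z,1/\rho)=1$.

By \eqref{sums}, $\rho(z)=\lim_ks_k(T_z)^{1/k}$. Here $s_k(T_z)$ is a power series in $z$ with nonnegative coefficients and no term of degree less than $k$. Hence $\log\rho$ is convex in $\log z$, and $\rho(z)/z$ is nondecreasing. The remaining assertions follow.
\end{proof}

\subsection{Cutting the forest}
We say that $x$ is a \emph{cut} of a profile if $e_x=\dots=e_{x+R-1}=1$. This means that $R$ consecutive generations are reduced to the spine, and it implies $1\le x\le y-R+1$.

Suppose that the cuts are $x_1<\dots<x_p$, with $p\ge1$. The windows $x<x_1$ depend only on $x_1$ and $(e_x)_{x<x_1}$; these data form the initial piece. The windows $x_i\le x<x_{i+1}$ are the entries of $T_z$ along a path from $\oo$ to its first return to $\oo$. The windows $x\ge x_p$ depend only on $y-x_p$ and $(e_{x_p+j})_{j\ge0}$; these data form the final piece. All pieces can be chosen independently of each other. Hence, as power series,
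\begin{equation}\label{renewal}
G(z,w):=\sum_{(y,e)}z^{n+1}w^yW(y,e)=G_0(z,w)+\frac{G_1(z,w)G_2(z,w)}{1-M(z,w)}.
\end{equation}
Here $G_0$ is the contribution of the profiles without a cut, $G_1$ is the sum of $w^{x_1}\prod_{x<x_1}\omega_x$ over initial pieces, and $G_2$ is the sum of $w^{y-x_p}\prod_{x\ge x_p}\omega_x$ over final pieces.

\begin{prop}\label{pieces}
There are $z_1>z_c$ and $w_1>1$ such that $M$, $G_0$, $G_1$ and $G_2$ converge at $(z_1,w_1)$.
\end{prop}
\begin{proof}
We have $\tilde\rho(z_c)<1$, and the spectral radius is upper semicontinuous. By \eqref{sums}, there are $z_1>z_c$ and $r<1$ with $s_k(\tilde T_{z_1})\le Cr^k$ for all $k$. Fix $w_1\in(1,1/r)$, and take $z=z_1$ from now on. Since $f_k\le Cs_{k-2}(\tilde T_{z})$ for $k\ge3$, the series $M$ converges.

An initial piece can be completed into a profile by taking $b=y=x_1+R-1$. A final piece can be completed by taking $a=0$ and $x_p=1$. In each case the weight is multiplied by a fixed positive constant. So it suffices to bound the sum of $w_1^y\prod_x\omega_x$ over the profiles which have no cut in $[2,y-R]$.

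Fix $a$, $y$ and $b$. We single out three groups of windows, possibly empty:
\[ a+1\le x\le-R,\qquad 2\le x\le y-R-1,\qquad y+1\le x\le b-R. \]
Their sizes are $q_1=(-a-R)^+$, $q_2=(y-R-2)^+$ and $q_3=(b-y-R)^+$, and they use disjoint sets of edges. The other windows in $(a-R,b]$ are called exceptional. There are at most $4R+2$ of them.

The windows of the second group are entries of $\tilde T_z$. Their product, summed over the edges which they use, is at most $s_{q_2}(\tilde T_z)$.

Suppose that the first group is not empty. Apply the two maps $m\mapsto u^\pm$ of Theorem \ref{spine} to all the edges $a+1,\dots,0$. The local times at $a+1,\dots,-1$ are preserved, hence so are the powers of $z$ and the values of $U$ in this group. The state $\oo$ does not occur in $u^\pm$, because $R\ge2$. Now apply the inequality of Theorem \ref{spine} to $\nu_{a+1},\dots,\nu_{-R}$. The product of the windows of the group is at most $\sqrt{m_{a+1}m_{-R+1}}$ times the average of two products of entries of $\tilde T_z$, one along $u^+$ and one along $u^-$. Both maps are injective, so the sum of this average over $m$ is at most $s_{q_1}(\tilde T_z)$. The third group is treated in the same way, with the factor $\sqrt{m_{y+1}m_{b-R+1}}$ and the bound $s_{q_3}(\tilde T_z)$.

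The edges in these square roots are used by the exceptional windows $a$, $-R+1$, $y$ and $b-R+1$. Let $X$ be the set of edges in $(a,b]$ which no group uses. For $x\in X$ the window $x$ is exceptional, so $|X|\le4R+2$. By \eqref{decay}, the product of the exceptional windows and of the square roots is at most $C\exp(-\sum_{x\in X}e_x)$. Summing this over $(e_x)_{x\in X}$ gives a constant. The total sum is therefore at most
\[ C\sum_{a\le0\le y\le b}w_1^y\,r^{q_1+q_2+q_3}<\infty.\qedhere \]
\end{proof}

\subsection{Weak convergence of the endpoint}
\begin{thm}\label{clt}
Assume (F). There are $\theta\in(0,1)$ and $\sigma>0$ such that, under $\Q_n$,
\[ \frac{|S_n|-\theta n}{\sigma\sqrt n}\Longrightarrow\mathcal N(0,1). \]
Moreover $z_c^nZ_n$ converges to a positive limit, $\Q_n(O_n\ge j)\le Ce^{-cj}$ for all $n$ and $j$, and
\begin{equation}\label{speed}
\frac1\theta=\frac{d\log\rho}{d\log z}(z_c).
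\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{gap}, $M(z_c,1)=1$. So there is a pair of integer random variables $\tau\ge\xi\ge1$ with
\[ M(z,w)=\E\big[(z/z_c)^\tau w^\xi\big]. \]
By Proposition \ref{pieces} they have exponential moments. The event $\{\tau=\xi=1\}$ has probability $T_{z_c}(\oo,\oo)>0$. The event $\{\tau>\xi\}$ also has positive probability, since a piece may contain a site with $\ell_x>1$. Hence
\[ \theta:=\frac{\E\xi}{\E\tau}\in(0,1),\qquad\sigma^2:=\frac{\E(\xi-\theta\tau)^2}{\E\tau}>0. \]
The implicit function theorem, applied to $M(z,1/\rho(z))=1$, shows that $\rho$ is differentiable at $z_c$ and gives \eqref{speed}.

As $\tau=1$ with positive probability, $z_c$ is the only zero of $1-M(\cdot,1)$ in the disc $|z|\le z_c$, and it is simple. Choose $z_2\in(z_c,z_1)$ such that it is still the only zero in $|z|\le z_2$. By Rouch\'e's theorem, for complex $t$ near $0$, the function $1-M(\cdot,e^t)$ has exactly one zero $z(t)$ in that disc. This zero is simple and analytic in $t$. The residue theorem and \eqref{renewal} give, uniformly for $t$ near $0$,
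\begin{equation}\label{pole}
\sum_{S:\,S_n\ge0}e^{tS_n-H(\ell)}=A(t)z(t)^{-n}+O(z_2^{-n}),
\end{equation}
where $A$ is analytic and $A(0)>0$.

Paths with $S_n=0$ have no cut, so their total weight is $O(z_1^{-n})$. By symmetry, $z_c^nZ_n\to2A(0)$. The function $g(t)=\log(z_c/z(t))$ satisfies $\E e^{t\xi-g(t)\tau}=1$. Differentiating twice gives $g'(0)=\theta$ and $g''(0)=\sigma^2$. Taking $t=i\lambda/\sqrt n$ in \eqref{pole}, we find that the characteristic function of $(|S_n|-\theta n)/\sqrt n$ converges to $e^{-\sigma^2\lambda^2/2}$.

Finally, if a profile has a cut, every visited site outside $[0,y]$ contributes at least one power of $z$ to its initial or final piece. The coefficients of $1/(1-M(z_cz,1))$ are renewal probabilities, so they are at most $1$. Hence $z_c^{n+1}$ times the weight of the $n$-step profiles with $O_n\ge j$ is bounded by the sum of the terms of degree at least $j$ in $(G_0+G_1G_2)(\cdot,1)$, evaluated at $z_c$. That sum is at most $C(z_c/z_1)^j$. Dividing by $z_c^{n+1}Z_n$ gives the bound on $O_n$.
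\end{proof}

\begin{rem}
For potentials of infinite range, Theorem \ref{ballistic} bounds $|S_n|/n$ from below, but we do not prove that this ratio converges.
\end{rem}

\section{The self-attractive polymer}
Let $0<\gamma<\beta$ and $\eps=\beta-\gamma$. Up to a constant depending only on $n$, the energy of \cite{HK} is
\[ H(\ell)=\beta\sum_x\ell_x^2-\gamma\sum_x\ell_x\ell_{x+1}=\sum_x\Big(\eps\ell_x^2+\frac\gamma2(\ell_x-\ell_{x+1})^2\Big). \]
It satisfies (F) with $R=2$ and $U(k_0,k_1)=\eps k_0^2+\frac\gamma2(k_0-k_1)^2$.

\begin{thm}\label{main}
For all $0<\gamma<\beta$ there are $\theta(\beta,\gamma)\in(0,1)$ and $\sigma(\beta,\gamma)>0$, analytic in $(\beta,\gamma)$, such that under $\Q_n$
\[ \frac{|S_n|-\theta(\beta,\gamma)n}{\sigma(\beta,\gamma)\sqrt n}\Longrightarrow\mathcal N(0,1). \]
For fixed $\beta>0$, as $\eps=\beta-\gamma\downarrow0$,
\[ \theta(\beta,\gamma)\sim2\sqrt{\frac{\eps}{\log(1/\eps)}},\qquad\lim_{n\to\infty}\frac1n\log\big(2^{-n}Z_n\big)\sim-\sqrt{\eps\log(1/\eps)}. \]
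\end{thm}
\begin{proof}
The convergence is Theorem \ref{clt}. For analyticity, let $(\eps',\gamma')$ be complex parameters, each within distance $\eta$ of $\eps$ and $\gamma$ respectively, and let $|z|\le z_1$. The entries \eqref{T} are then bounded in modulus by those at $(z_1,\eps-\eta,\gamma-\eta)$. For small $\eta$, the spectral radius of $\tilde T$ at this point is less than $1/w_1$, by upper semicontinuity. So $M$ is jointly analytic in $(z,w,\eps',\gamma')$ near $(z_c,1,\eps,\gamma)$. By the implicit function theorem $z_c$ is analytic in the parameters, and hence so are $\theta$ and $\sigma$.

Now fix $\beta$, and put
\[ \Lambda=\log\frac1\eps,\qquad I=\Big[\tfrac12\sqrt{\eps\Lambda},\,2\sqrt{\eps\Lambda}\Big],\qquad\Theta(\gamma)=\sum_{j\in\Z}e^{-\gamma j^2/2}, \]
\[ F(s)=\log\rho(e^s/2),\qquad\Psi(s)=\frac{s^2}{4\eps}-\frac12\log\frac{\pi s}\eps+\log\Theta(\beta). \]
Proposition \ref{sharp} below provides $c_0>0$ such that, as $\eps\downarrow0$ and uniformly in $s\in I$,
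\begin{equation}\label{FPsi}
\Psi(s)-o(1)\le F(s)\le\max\{-c_0,\ \Psi(s)+o(1)\}.
\end{equation}

For $t\in[\frac12,2]$ we have $\Psi(t\sqrt{\eps\Lambda})/\Lambda\to(t^2-1)/4$. Also $\Psi'(s)=(1+o(1))s/(2\eps)$ uniformly on $I$. So for small $\eps$, $\Psi$ has a unique zero $s_0$ in $I$, and $s_0\sim\sqrt{\eps\Lambda}$. Put $L_0=s_0/(2\eps)$, and note that $1/L_0=o(s_0)$. For $|t|\le c_0/2$ we get $\Psi(s_0+t/L_0)\to t$, and then \eqref{FPsi} gives
\[ F_\eps(t):=F(s_0+t/L_0)\longrightarrow t. \]
The functions $F_\eps$ are convex and increasing. Hence the zero $t_\eps$ of $F_\eps$ tends to $0$, and $F_\eps'(t_\eps)\to1$. It follows that
\[ \log(2z_c)=s_0+t_\eps/L_0\sim\sqrt{\eps\Lambda}, \]
and by \eqref{speed} that
\[ 1/\theta=L_0F_\eps'(t_\eps)\sim\tfrac12\sqrt{\Lambda/\eps}. \]
Since $\frac1n\log(2^{-n}Z_n)\to-\log(2z_c)$, both equivalents are proved.
\end{proof}

We still have to justify \eqref{FPsi}.

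\begin{prop}\label{sharp}
The bounds \eqref{FPsi} hold for any $c_0>0$ with $e^{-c_0}>\frac12(1+e^{-\beta/2})$.
\end{prop}
\begin{proof}
Let $P(v,u)=2^{-(u+v+1)}\binom{u+v}u$. This is the transition matrix of the critical geometric Galton--Watson process with one immigrant. Its entries are at most $1/2$. For $z=e^s/2$, formula \eqref{T} reads
\[ T_z\big((u,v),(v,v')\big)=e^{sk-\eps k^2}P(v,u)\,e^{-\gamma(u-v')^2/2},\qquad k=u+v+1. \]
Let $L=s/(2\eps)$, so that $sk-\eps k^2=s^2/(4\eps)-\eps(k-L)^2$ and
\[ e^{\Psi(s)}=\Theta(\beta)\,e^{s^2/(4\eps)}(2\pi L)^{-1/2}. \]
All estimates below are uniform in $s\in I$.

\smallskip\noindent{\bf Lower bound}. Fix an integer $B$, and restrict $T_z$ to the states whose two coordinates are within distance $B$ of $\lfloor L/2\rfloor$. This does not increase the spectral radius. On these states, Stirling's formula gives
\[ e^{sk-\eps k^2}P(v,u)=(1+o(1))\,e^{s^2/(4\eps)}(2\pi L)^{-1/2}. \]
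The matrix formed by the remaining factors $e^{-\gamma(u-v')^2/2}$ has square $K\otimes K$, where $K=(e^{-\gamma(i-j)^2/2})_{|i|,|j|\le B}$. Its spectral radius is thus that of $K$, which is at least
\[ \frac1{2B+1}\sum_{|i|,|j|\le B}e^{-\beta(i-j)^2/2}. \]
This quantity tends to $\Theta(\beta)$ as $B\to\infty$. Letting $\eps\to0$ and then $B\to\infty$ proves the lower bound.

\smallskip\noindent{\bf Upper bound}. If $\Gamma$ is the supremum of the column sums of $T_z$, then $s_j(T_z)\le C\Gamma^{j-1}$, so $\rho(z)\le\Gamma$. Assume $\gamma\ge\beta/2$, and fix an integer $v_0\ge1$ with $e\,\Theta(\beta/2)(2\pi v_0)^{-1/2}\le1/2$. We bound the sum of the column $(v,v')$.

If $v<v_0$, this sum is at most
\[ \sum_uP(v,u)e^{-\gamma(u-v')^2/2}+\sum_uP(v,u)(e^{sk}-1)\le\frac{1+e^{-\gamma/2}}2+\Big(\frac{e^s}{2-e^s}\Big)^{v_0}-1. \]
As $s\to0$ and $\gamma\to\beta$, the right-hand side is less than $e^{-c_0}$ for small $\eps$.

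If $v\ge v_0$, we use $P(v,u)\le(2\pi(k-1))^{-1/2}$, which is the usual bound on the central binomial coefficient. The column sum is at most $\sup_{k>v_0}D(k)$, where
\[ D(k)=\Theta(\gamma)\,e^{sk-\eps k^2}\big(2\pi(k-1)\big)^{-1/2}. \]
We distinguish four ranges of $k$.
\begin{itemize}
\item For $v_0<k\le1/s$, we have $D(k)\le1/2<e^{-c_0}$ by the choice of $v_0$.
\item For $1/s<k\le L/100$, we have $sk\le\Lambda/50$, so $D(k)\le C\eps^{-1/50}(\eps\Lambda)^{1/4}=o(1)$.
\item For $L/100<k\le(1-\Lambda^{-1/4})L$, we use $\eps L^2\ge\Lambda/16$, and get $D(k)\le Ce^{-\sqrt\Lambda/16}e^{\Psi(s)}$.
\item For $k>(1-\Lambda^{-1/4})L$, we have $D(k)\le(1+o(1))e^{\Psi(s)}$.
\end{itemize}
Thus $\Gamma\le\max\{e^{-c_0},e^{\Psi(s)+o(1)}\}$, which is the upper bound.
\end{proof}

\end{document}
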